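\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\title{Complete strong systems are associated: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Michor's theorem that every complete strong system of vector fields on a fiber bundle comes from a principal bundle is proved directly, using only flows and the implicit function theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modugno's strong systems of vector fields \cite{Mo} are modeled on the infinitesimal automorphisms of a principal bundle, acting on an associated bundle. Michor \cite[3.6]{Mi} showed that there are no other examples in which the vertical fields are complete. His proof starts from the integration theorem of \cite{Pa}. It then establishes global parallel transport, controls the holonomy of one connection by integrating curvature over homotopies, and builds a new atlas by parallel transport. Finally it uses the universal connection and a recognition theorem for induced connections to treat the remaining connections. We know of no other proof in the literature.

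The proof given here (theorem 3.3) needs none of these steps. Its point is that \emph{the atlas in the definition of a strong system is already an associated bundle atlas}, once each chart has been composed with a constant diffeomorphism of the fiber. The chain rule shows that the transition functions normalize a Lie algebra $\g$ of vector fields and have logarithmic derivatives in $\g$. By lemma 3.2, such maps are exactly the smooth maps into a Lie group. The lemma is proved from scratch, so neither Palais' theorem nor Lie's third theorem is quoted. Section 4 is not needed for the theorem; it recovers Michor's description of the structure group as a holonomy group.

For the identity component, the existence of the Lie group in 3.2 is the theorem of \cite{Pa}; see also \cite[I.3]{Ko} for disconnected groups, and \cite{Pe} for a proof on compact manifolds which avoids Lie's third theorem. Our charts are the classical coordinates of the second kind. The ideas of describing a transformation group by its smooth families and of testing these at finitely many points are found in \cite{IK}, where the Lie group is given in advance. Two related results have different hypotheses. In \cite{CKM} associated bundles are characterized among bundles structured by a category. The integrability criterion for Lie algebroids of \cite{CF}, reproved in \cite[4.1]{Al}, requires a complete action which is injective at each point, whereas the fields of a system may have zeros.

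\section{Systems}

\no{2.1. Systems and their connections.}
Manifolds are smooth, finite dimensional and Hausdorff. They are also second countable, except that in 3.1 and 3.2 uncountably many components are allowed. Let $p:E\to M$ be a fiber bundle with standard fiber $S$, which need not be compact or connected.

A \emph{system} $(H,\eta)$ on $E$ consists of a vector bundle $H\to M$, a surjective vector bundle homomorphism $\underline\eta:H\to TM$, and a smooth map $\eta:H\times_ME\to TE$, linear in its first argument, with
\[
\eta(h,z)\in T_zE,\qquad Tp.\eta(h,z)=\underline\eta(h).
\]
Thus each $h\in H_x$ gives a vector field $\check\eta(h)=\eta(h,\cdot)$ along the fiber $E_x$. This field is tangent to $E_x$ exactly when $h$ lies in $A:=\ker\underline\eta$. An \emph{$H$-connection} is a connection on $E$ with horizontal lift $(\xi,z)\mapsto\eta(\sigma(\xi),z)$, where $\sigma:TM\to H$ is a splitting of $\underline\eta$.

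\no{2.2. Complete strong systems.}
The system is \emph{strong} if it has the following three properties.
\begin{itemize}
\item It is \emph{monic}: $\check\eta$ is injective on each $H_x$.
\item It is \emph{involutive}: the vector fields on $E$ given by sections of $H$ form a Lie subalgebra of $\X(E)$.
\item It is \emph{canonical}: over some open cover $(U_\alpha)$ of $M$ there are fiber bundle charts $\psi_\alpha:E|U_\alpha\to U_\alpha\times S$, vector bundle charts $\varphi_\alpha:H|U_\alpha\to TU_\alpha\times V$, and linear maps $\eta^\alpha:V\to\X(S)$ such that
\begin{equation}\label{can}
T\psi_\alpha.\eta\bigl(\varphi_\alpha^{-1}(\xi,v),\psi_\alpha^{-1}(x,s)\bigr)=\bigl(\xi,\eta^\alpha(v)(s)\bigr),\qquad \xi\in T_xU_\alpha.
\end{equation}
\end{itemize}
It is \emph{complete} if $\check\eta(a)\in\X(E_x)$ is complete for all $x\in M$ and $a\in A_x$.

Let the system be complete and strong, and put $\g_\alpha:=\eta^\alpha(V)$. By \eqref{can} the chart $\psi_\alpha$ carries $\check\eta(H_x)$ onto $T_xM\times\g_\alpha$ and $\check\eta(A_x)$ onto $\g_\alpha$. So $\eta^\alpha$ is injective and $\g_\alpha$ consists of complete fields. Extending elements of $A_x$ to sections of $A$ and using involutivity, we see that $\check\eta(A_x)$, and hence $\g_\alpha$, is closed under brackets. The \emph{standard Lie algebra} of $A$ is $V$ with the bracket of $\g_\alpha$; for connected $M$ its isomorphism type does not depend on $\alpha$, as step 2 of 3.3 will show.

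\no{2.3. Associated systems.}
Let $P\to M$ be a principal $G$-bundle, let $G$ act on $S$ from the left, and let $q:P\times S\to P[S]$ be the quotient map. The fundamental vector field map $\zeta:T_eG\to\X(S)$, $\zeta(a)(s)=T_e(g\mapsto gs).a$, is an antihomomorphism of Lie algebras. The \emph{induced system} on $P[S]$ is given by the bundle $TP/G$ and
\[
\eta_{P[S]}\bigl([w],q(u,s)\bigr):=Tq(w,0_s),\qquad w\in T_uP.
\]
The splittings of $TP/G\to TM$ are the principal connections on $P$, and the corresponding $TP/G$-connections are the connections they induce on $P[S]$.

A principal chart $P|U=U\times G$ gives charts $P[S]|U=U\times S$ and $(TP/G)|U=TU\times T_eG$, in which $q((x,g),s)=(x,gs)$. Hence
\begin{equation}\label{ind}
\eta_{P[S]}\bigl((\xi,a),(x,s)\bigr)=\bigl(\xi,\zeta(a)(s)\bigr).
\end{equation}
So the induced system is canonical and complete, and it is monic if $\zeta$ is injective. It is involutive, since $G$-invariant vector fields on $P$ are closed under brackets. Theorem 3.3 is the converse of these remarks.

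\section{The structure of complete strong systems}

\no{3.1. Families of diffeomorphisms.}
Let $B$ be a manifold. A map $f:B\to\Diff(S)$ is a \emph{smooth family} if $(b,s)\mapsto f(b)s$ is smooth. Its \emph{logarithmic derivative} at $b$ is the linear map
\[
\delta_bf:T_bB\to\X(S),\qquad \delta f(\xi):=(\partial_\xi f)\circ f(b)^{-1}.
\]
Pointwise products of smooth families are smooth families, and so are pointwise inverses, by the inverse function theorem for $(b,s)\mapsto(b,f(b)s)$. The chain rule gives
\begin{equation}\label{prod}
\delta(fg)=\delta f+f_*\delta g,\qquad \delta(f^{-1})=-(f^{-1})_*\delta f .
\end{equation}

Fix a Lie subalgebra $\g\subset\X(S)$ and let
\[
N:=\{n\in\Diff(S):n_*\g=\g\}
\]
be its normalizer, with unit $e=\Id_S$. We call $f:B\to N$ \emph{admissible} if it is a smooth family and $\delta f$ takes values in $\g$. This is a local condition on $B$. It holds for constant maps and is preserved by smooth changes of parameter. By \eqref{prod} it is also preserved by products and inverses.

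\no{3.2. Lemma.}
\emph{Let $\g$ be finite dimensional and consist of complete vector fields. Then $N$ has a Lie group structure for which the smooth maps into $N$ are exactly the admissible ones. The action of $N$ on $S$ is smooth, and $\zeta:T_eN\to\X(S)$ is a bijection onto $\g$.}

\begin{proof}
For $X,Y\in\g$ the field $(\Fl^X_t)^*(\exp(-t\ad X)Y)$ has zero $t$-derivative, so $(\Fl^X_t)_*Y=\exp(-t\ad X)Y$. Thus $t\mapsto\Fl^X_t$ has values in $N$. It is admissible, with logarithmic derivative $X$. For a basis $X_1,\dots,X_d$ of $\g$ the product
\[
F:\R^d\to N,\qquad F(t):=\Fl^{X_1}_{t_1}\circ\dots\circ\Fl^{X_d}_{t_d},
\]
is therefore admissible, with $F(0)=e$ and $\delta_0F:\R^d\to\g$ bijective.

The functionals $X\mapsto(Xy)(s)$, for $y\in C^\infty(S)$ and $s\in S$, separate the points of $\g$. Choose $d$ of them, given by pairs $(y_i,s_i)$, which form a basis of $\g^*$. Define $\lambda:N\to\R^d$ and linear maps $L_n:\g\to\R^d$ by
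\[
\lambda(n):=\bigl(y_i(ns_i)\bigr)_{i=1}^d,\qquad L_n(X):=\bigl((Xy_i)(ns_i)\bigr)_{i=1}^d .
\]
Then $L_e$ is invertible. For admissible $f$, both $\lambda(f(b))$ and $L_{f(b)}$ are smooth in $b$, and
\begin{equation}\label{test}
d_b(\lambda\circ f)=L_{f(b)}\circ\delta_bf .
\end{equation}
In particular $\lambda\circ F$ is a diffeomorphism on some open ball $D$ about $0$. So $F|D$ is injective, and by \eqref{test} the map $\delta_tF:\R^d\to\g$ is injective, hence bijective, for each $t\in D$.

\step{Claim.} If $f:B\to N$ is admissible and $f(b_0)=F(t_0)$ with $t_0\in D$, then $f=F\circ\tau$ near $b_0$ for a smooth map $\tau$ with values in $D$.

\smallskip
The smooth map $(t,b)\mapsto\lambda(F(t)f(b)^{-1})$ has value $\lambda(e)$ at $(t_0,b_0)$. Its partial derivative in $t$ at that point is $L_e\circ\delta_{t_0}F$, which is invertible. The implicit function theorem gives a smooth $\tau$ near $b_0$, with $\tau(b_0)=t_0$, such that $\lambda$ is constant along the admissible map
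\[
g(b):=F(\tau(b))f(b)^{-1}.
\]
Since $g(b_0)=e$, the map $L_{g(b)}$ is invertible on a connected neighborhood of $b_0$, and there \eqref{test} forces $\delta g=0$. So each map $b\mapsto g(b)s$ is constant on this neighborhood. Hence $g=e$ there, and the claim follows.

\smallskip
Now consider the injective admissible maps $F_n:D\to N$, $F_n(t):=F(t)n$, for $n\in N$. Their images cover $N$. Apply the claim to $b\mapsto f(b)n^{-1}$: for every admissible $f$, the map $(F_n)^{-1}\circ f$ has open domain and is smooth. The case $f=F_m$ says that the $F_n$ form a smooth atlas on $N$, and the general case says that admissible maps are smooth. Conversely, a smooth map into $N$ is locally of the form $F_n\circ\tau$, hence admissible.

In each chart the action $N\times S\to S$ is smooth. The continuous maps $n\mapsto ns$ separate points, so $N$ is Hausdorff. The two projections $N\times N\to N$ are smooth, hence admissible. So $(m,n)\mapsto mn^{-1}$ is admissible, hence smooth. Finally, in the chart $F$ the map $\zeta$ is $\delta_0F$.
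\end{proof}

\no{3.3. Theorem}(Michor).
\emph{Let $M$ be connected, and let $(H,\eta)$ be a complete strong system on a fiber bundle $E\to M$ with standard fiber $S$. Then there are a finite dimensional Lie group $G$, acting smoothly and effectively on $S$, and a principal $G$-bundle $P\to M$ with these properties.}
\begin{enumerate}
\item[(i)] \emph{The Lie algebra of $G$ is isomorphic to the standard Lie algebra $V$ of $A$.}
\item[(ii)] \emph{There is an isomorphism of fiber bundles $E\cong P[S]$.}
\item[(iii)] \emph{Under it, $(H,\eta)$ is isomorphic to the induced system $(TP/G,\eta_{P[S]})$.}
\item[(iv)] \emph{Every $H$-connection is induced by a principal connection on $P$.}
\end{enumerate}

\begin{proof}
Take charts as in \eqref{can} over countably many nonempty sets $U_\alpha$, and write $\psi_\alpha\psi_\beta^{-1}(x,s)=(x,g_{\alpha\beta}(x)s)$.

\step{Step 1. Change of charts.}
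For $\xi\in T_xM$ and $Y\in\X(S)$, the diffeomorphism $\psi_\alpha\psi_\beta^{-1}$ carries the field $(\xi,Y)$ along $\{x\}\times S$ to the field
\[
\bigl(\xi,\ \delta g_{\alpha\beta}(\xi)+g_{\alpha\beta}(x)_*Y\bigr).
\]
It carries $T_xM\times\g_\beta$ onto $T_xM\times\g_\alpha$, because both spaces represent $\check\eta(H_x)$. Putting first $\xi=0$ and then $Y=0$ we get
\begin{equation}\label{key}
g_{\alpha\beta}(x)_*\g_\beta=\g_\alpha,\qquad \delta g_{\alpha\beta}(\xi)\in\g_\alpha .
\end{equation}

\step{Step 2. The cocycle is smooth.}
Since $M$ is connected, any two of the $U_\alpha$ are joined by a finite chain of overlapping ones. So by \eqref{key} there are $k_\alpha\in\Diff(S)$ such that $\g:=(k_\alpha)_*\g_\alpha$ does not depend on $\alpha$. Replacing $\psi_\alpha$ by $(\Id\times k_\alpha)\circ\psi_\alpha$ and $\eta^\alpha$ by $(k_\alpha)_*\circ\eta^\alpha$ preserves \eqref{can}, so we may assume that $\g_\alpha=\g$ for all $\alpha$. Now \eqref{key} says that the $g_{\alpha\beta}$ are admissible. By lemma 3.2 they are smooth maps into the Lie group $N$.

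\step{Step 3. The principal bundle.}
Let $G$ be the open subgroup of $N$ generated by the identity component $N_0$ and all values of the $g_{\alpha\beta}$. The sets $U_\alpha\cap U_\beta$ have countably many components in all, and each component is mapped into one coset of $N_0$. So $G/N_0$ is countable, and $G$ is second countable. The map $-\zeta:T_eG\to\g\cong V$ is an isomorphism of Lie algebras, which proves (i). Let $P$ be glued from the sets $U_\alpha\times G$ by the cocycle $(g_{\alpha\beta})$. Then $P[S]$ and $E$ have the same transition functions, which proves (ii).

\step{Step 4. The system.}
By \eqref{can} and \eqref{ind}, the spaces $H_x$ and $(TP/G)_x$ are mapped bijectively onto one and the same space of vector fields along $E_x$, namely the one given by $T_xM\times\g$ in each chart at $x$. So there is a unique fiberwise bijection $\theta:H\to TP/G$ with
\[
\eta(h,z)=\eta_{P[S]}(\theta(h),z).
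\]
Over $U_\alpha$ it reads $(\xi,v)\mapsto(\xi,\zeta^{-1}\eta^\alpha(v))$. Hence it is an isomorphism of vector bundles which respects the projections to $TM$. This is (iii). If $\sigma$ splits $H\to TM$, then $\theta\circ\sigma$ is a principal connection, and it induces the horizontal lift $\eta_{P[S]}(\theta\sigma(\xi),z)=\eta(\sigma(\xi),z)$. This is (iv).
\end{proof}

\section{The universal connection}

\no{4.1.}
Let $\pi:C\to M$ be the affine bundle whose fiber $C_x$ consists of the linear right inverses of $\underline\eta:H_x\to T_xM$. The \emph{universal connection} on $C\times_ME\to C$ has the horizontal lift
\[
(X,z)\mapsto\bigl(X,\eta(c(T\pi.X),z)\bigr),\qquad X\in T_cC .
\]
The first assertion below is \cite[3.1]{Mi}, where it is a step toward the theorem. The description of $G$ is stated in \cite[4.4]{Mi}, with a proof of one inclusion.

\no{4.2. Corollary.}
\emph{In the situation of theorem 3.3, every $H$-connection has globally defined parallel transport. The bundle $P$ may be chosen connected. If this is done and $\dim M>0$, then $G$ is the holonomy group of the universal connection.}

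\begin{proof}
The first assertion follows from (iv), since principal connections have global parallel transport. A component of $P$ projects onto $M$, and it is a principal bundle for the open subgroup of $G$ which preserves it. Passing to this component changes neither $P[S]$ nor $TP/G$. So let $P$ be connected, and identify $H$ with $TP/G$.

By 2.3 the universal connection is induced by the principal connection on $C\times_MP\to C$ for which a curve $(c(t),u(t))$ over $x(t)\in M$ is horizontal if and only if $[\dot u]=c(\dot x)$. Fix $(c_0,u_0)\in C\times_MP$, and use $u_0$ to identify the fiber of $E$ with $S$. The holonomy group is then contained in $G$. For the reverse inclusion we must join $(c_0,u_0)$ to $(c_0,u_0g)$ by a piecewise smooth horizontal curve, for any $g\in G$.

In a convex chart of $P$ in which the projection to $M$ is linear, any two points are joined by two nonvertical segments, because $\dim M>0$. Hence $u_0$ is joined to $u_0g$ by a piecewise smooth curve $u(t)$ with $\dot x\ne0$ on each closed piece. Choose a splitting $\sigma$ and a Riemannian metric on $M$. On each piece,
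\[
c(t):=\sigma_{x(t)}+\frac{\langle\dot x,\cdot\rangle}{\langle\dot x,\dot x\rangle}\bigl([\dot u]-\sigma(\dot x)\bigr)\in C_{x(t)}
\]
makes $(c(t),u(t))$ horizontal. Curves with constant $u$ are horizontal too, so segments in the fibers of $C$ link these pieces to each other and to the two end points.
\end{proof}

\end{document}
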